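\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\AC}{\mathcal A}
\newcommand{\LC}{\mathcal L}
\newcommand{\HC}{\mathcal H}
\newcommand{\MC}{\mathcal M}
\newcommand{\zz}{\mathfrak z}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\const}{const}

\begin{document}
\title[Split-merge operators and the $z$-measures]
{Split-merge operators and the $z$-measures with an arbitrary Jack parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\theta=1,1/2,2$ the $z$-measures with Jack parameter $\theta$ come from harmonic analysis on the infinite symmetric group. We show that they solve a spectral problem for every $\theta>0$. The problem concerns commuting operators that split and merge the parts of a Poisson--Dirichlet partition. We prove that these operators have simple joint spectrum, and diagonalize them by an explicit unitary transform. For generic $z$ the spectral measure is the $z$-measure on the Thoma simplex. For degenerate $z$ and rational $\theta$ it is an infinite sum of two-component log-gases on finite-dimensional faces. Different values of $z$, up to conjugation, give disjoint spectra. As an application we decompose the generalized regular representations of the Gelfand pair $(S(2\infty),H(\infty))$ into irreducible ones for all nonzero values of the parameter, including the integers.
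\end{abstract}
\maketitle

\section{Introduction}
\subsection{Preliminaries and formulation of the problem}\label{SectionProblem}
Kerov, Olshanski and Vershik \cite{KOV} introduced the generalized regular representations $T_z$ of $S(\infty)\times S(\infty)$ and proved three facts about them.
\begin{itemize}
\item Each $T_z$ is a multiplicity free integral of irreducible spherical representations over the Thoma simplex $\Omega$. For $z\notin\Z$ the spectral measure is the limit of the $z$-measures on partitions.
\item For $z\in\Z$ the $z$-measure accounts for only a small part of $T_z$. The full spectrum fills an infinite sequence of finite-dimensional faces of $\Omega$.
\item Apart from the equivalence $T_z\simeq T_{\bar z}$, the representations are pairwise disjoint.
\end{itemize}

The $z$-measures have a deformation depending on the Jack parameter $\theta>0$, see Kerov \cite{Ke} and Borodin and Olshanski \cite{BO00,BO05}. The deformed measures resemble log-gases with $\beta=2\theta$. The values $\theta=1/2$ and $\theta=2$, which are exchanged by transposing Young diagrams, are special. They lead to Pfaffian point processes, see Strahov \cite{S1,S2,S4}, and they are attached to generalized regular representations of the pair $(S(2\infty),H(\infty))$, see Strahov \cite{S3}. For the remaining values of $\theta$ no group is known, and the measures are defined by deforming an explicit formula.

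This suggests the following problem. Find, for every $\theta>0$, a Hilbert space and a family of operators, defined without reference to Jack functions, whose spectral measure is the $z$-measure, and prove the analogues of the three facts above. The present paper solves this problem.

The Hilbert space is $L^2$ of the Poisson--Dirichlet distribution $\PD(t)$, $t=|z|^2/\theta$, on the sequences $x_1\geq x_2\geq\ldots\geq0$ with sum $1$. The first operator of the family is
\begin{equation}\label{A2}
\begin{split}
(\AC_2F)(x)={}&\frac{\theta}{z}\sum_{i\neq j}x_ix_jF(M_{ij}x)
+z\sum_ix_i^2\int_0^1F(S_i^ux)\,du\\
&+(1-\theta)\sum_ix_i^2\,F(x),
\end{split}
\end{equation}
where $M_{ij}$ merges the parts $x_i$ and $x_j$, and $S_i^u$ splits $x_i$ into $ux_i$ and $(1-u)x_i$.

\subsection{Summary of results}
\subsubsection{The $z$-measures as spectral measures}
We include $\AC_2$ in a sequence $\AC_2,\AC_3,\ldots$ of operators of the same kind. Theorem \ref{TheoremMain} says that they commute and have simple joint spectrum. An explicit unitary transform turns $\AC_r$ into multiplication by $\sum\alpha_i^r+(-\theta)^{r-1}\sum\beta_j^r$ on $L^2(\Omega,\nu_{z,\theta})$. Unless $z=\theta a-b$ with integers $a,b\geq0$, the measure $\nu_{z,\theta}$ is the boundary $z$-measure with Jack parameter $\theta$.

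\subsubsection{Degenerate parameters and disjointness}
Each way of writing $z=\theta a-b$ contributes to $\nu_{z,\theta}$ a log-gas with $a$ particles of one kind and $b$ particles of another. Theorem \ref{TheoremFaces} gives its density, with the constant. For rational $\theta$ there are infinitely many such components, and they exhaust the spectrum. For irrational $\theta$ there is one, and the rest of the spectral measure vanishes on every finite-dimensional face. Theorem \ref{TheoremDisjoint} shows that the measures $\nu_{z,\theta}$ are pairwise singular, up to $z\leftrightarrow\bar z$.

\subsubsection{Harmonic analysis for $(S(2\infty),H(\infty))$}
For $\theta=1/2$ the operators $\AC_r$ are the Hecke operators of the generalized regular representations of this pair. Theorem \ref{TheoremGroup} gives the complete decomposition of these representations and proves their disjointness.

We do not construct a group for general $\theta$. What we deform is the action of the Hecke operators on the invariant vectors. The value $z=0$, and the $z$-measures with two non-conjugate parameters, are not treated.

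\subsection{Remarks on related works}
\subsubsection{}
For $\theta=1$ the spectral types found below are those of \cite{KOV}. Our levels of Young diagrams correspond to the blocks of that paper. The use of transition probabilities to study the commutant, and of likelihood ratios along paths to prove disjointness, also follows \cite{KOV}. For integer $z$ that paper constructs one invariant vector in each block and proves by a long argument that it is cyclic. Here all invariant vectors are obtained at once from polynomials.

\subsubsection{}
Strahov \cite{S3,S4} constructed the representations considered in Section \ref{SectionGroup} and decomposed their distinguished spherical function. For a non-integer parameter this determines the representation. To our knowledge the integer case and the disjointness are new.

\subsubsection{}
For $z=\theta$ the operator $\AC_2-1$ generates the split-merge process, which preserves $\PD(\theta)$, see Mayer-Wolf, Zeitouni and Zerner \cite{MZZ} and Pitman \cite{Pi}. For $\theta=1$ its relation to the symmetric groups was used by Tsilevich \cite{Ts}, and by Diaconis, Mayer-Wolf, Zeitouni and Zerner \cite{DMZZ}. Diaconis and Hanlon \cite{DH} diagonalized the corresponding chain on integer partitions by Jack polynomials.

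\subsubsection{}
Our main algebraic tools are the Lax matrix of Nazarov and Sklyanin \cite{NS} and the shifted Jack functions of Okounkov and Olshanski \cite{OO}. The operator $B$ of Section \ref{SectionFinite} is one of Kerov's $\mathfrak{sl}(2)$ operators, see Petrov \cite{Pe}. Formula \eqref{Selberg} is an integral of Selberg type. For $b=0$ it is a case of Kadell's integral \cite{Ka}; for integrals of this kind with $\theta=1$ see \cite{BO00}.

\section{The $z$-measures with the general parameter $\theta>0$}
Throughout the paper
$$
\theta>0,\qquad z\in\C\setminus\{0\},\qquad t=|z|^2/\theta .
$$
Our notation for partitions is that of Macdonald \cite{M}. Let $\Y_n$ be the set of Young diagrams with $n$ boxes, let $\ell(\rho)$ be the number of rows of $\rho$, and let $\zz_\rho$ be the order of the centralizer of a permutation of cycle type $\rho$. We write $(t)_n=t(t+1)\cdots(t+n-1)$ and $n^{\dn m}=n(n-1)\cdots(n-m+1)$. The box $\square=(i,j)$ has content $c(\square)=j-1-\theta(i-1)$. Put
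\begin{gather*}
(z)_\lambda=\prod_{\square\in\lambda}(z+c(\square)),\qquad
H(\lambda)=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+\theta(\lambda'_j-i)+1\bigr),\\
H'(\lambda)=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+\theta(\lambda'_j-i)+\theta\bigr).
\end{gather*}

Let $\Lambda=\C[p_1,p_2,\ldots]$ be the algebra of symmetric functions, with the Hermitian product $\langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}\zz_\rho\theta^{-\ell(\rho)}$. The Jack functions $P_\lambda$ are orthogonal, and $\|P_\lambda\|^2=H(\lambda)/H'(\lambda)$. For $\mu\in\Y_m$ and $n\geq m$ define $\dim(\mu,\lambda)$ by
$$
p_1^{n-m}P_\mu=\sum_{\lambda\in\Y_n}\dim(\mu,\lambda)P_\lambda .
$$
This number is positive if $\mu\subseteq\lambda$ and zero otherwise, and $\dim\lambda:=\dim(\varnothing,\lambda)=n!/H(\lambda)$. The $z$-measure on $\Y_n$ is
$$
\MC^{(n)}_{z,\theta}(\lambda)=\dim\lambda\;\frac{|(z)_\lambda|^2}{(t)_nH'(\lambda)} .
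$$

\begin{prop}\label{PropCoherent}
For $\mu\in\Y_m$ and $n\geq m$,
$$
\frac{\MC^{(m)}_{z,\theta}(\mu)}{\dim\mu}=\sum_{\lambda\in\Y_n}\dim(\mu,\lambda)\frac{\MC^{(n)}_{z,\theta}(\lambda)}{\dim\lambda}.
$$
In particular, $\MC^{(n)}_{z,\theta}$ is a probability measure.
\end{prop}
\begin{proof}
See \cite{Ke,BO00}.
\end{proof}

Let $\Lambda^*$ be the algebra of functions on Young diagrams generated by
\begin{equation}\label{pi}
\pi_r(\lambda)=\sum_i\bigl((\lambda_i-\theta i)^r-(-\theta i)^r\bigr)
=\sum_{\square\in\lambda}\bigl((c(\square)+1-\theta)^r-(c(\square)-\theta)^r\bigr),
\end{equation}
$r\geq1$. It is filtered by $\deg\pi_r=r$. Its associated graded algebra is $\Lambda$, the top term of $\pi_r$ being $p_r$.

\begin{prop}\label{PropShifted}
There is a basis $\{P^*_\mu\}$ of $\Lambda^*$ such that $P_\mu^*$ has top term $P_\mu$, $P^*_\mu(\lambda)=0$ unless $\mu\subseteq\lambda$, and
$$
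\frac{\dim(\mu,\lambda)}{\dim\lambda}=\frac{P^*_\mu(\lambda)}{n^{\dn m}},\qquad \mu\in\Y_m,\ \lambda\in\Y_n,\ n\geq m .
$$
\end{prop}
\begin{proof}
See \cite{OO}.
\end{proof}

The Thoma simplex $\Omega$ is the compact space of pairs $\omega=(\alpha,\beta)$ of nonincreasing nonnegative sequences with $\sum\alpha_i+\sum\beta_j\leq1$. Define a homomorphism $f\mapsto f^\circ$ from $\Lambda$ to $C(\Omega)$ by
$$
p_1^\circ=1,\qquad p_r^\circ=\sum_i\alpha_i^r+(-\theta)^{r-1}\sum_j\beta_j^r\quad(r\geq2).
$$
For $\lambda\in\Y_n$ let $\omega_\lambda$ be the point with $\alpha_i=(\lambda_i-i+\frac12)_+/n$ and $\beta_j=(\lambda'_j-j+\frac12)_+/n$. Let $\Omega(a,b)$ be the face on which $\alpha_1+\ldots+\alpha_a+\beta_1+\ldots+\beta_b=1$.

\begin{prop}\label{PropThoma}
The functions $p_r^\circ$ separate points, so that $\Lambda^\circ$ is dense in $C(\Omega)$. If $\varphi\in\Lambda^*$ has degree $d$ and top term $f$, then
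$$
n^{-d}\varphi(\lambda)=f^\circ(\omega_\lambda)+O(n^{-1/2})
$$
uniformly in $\lambda\in\Y_n$. We have $P_\mu^\circ\geq0$, and $P^\circ_\mu$ vanishes on $\Omega(a,b)$ if $\mu$ contains the box $(a+1,b+1)$.
\end{prop}
\begin{proof}
The first two claims are proved in \cite{KOO}. The last two follow from them and Proposition \ref{PropShifted}. Indeed, every point of $\Omega$ is a limit of points $\omega_\lambda$ with $|\lambda|\to\infty$, and on $\Omega(a,b)$ one can use diagrams not containing $(a+1,b+1)$.
\end{proof}

The images of $\MC^{(n)}_{z,\theta}$ under $\lambda\mapsto\omega_\lambda$ converge weakly \cite{KOO}. Their limit is called the \emph{boundary $z$-measure}.

We call $z$ \emph{degenerate} if $z=\theta a-b$ for some integers $a,b\geq0$. This means that $z+c(\square)=0$ for $\square=(a+1,b+1)$. Let $(a_0,b_0),(a_1,b_1),\ldots$ be all such pairs, in increasing order. For irrational $\theta$ there is at most one. If $\theta=r/s$ in lowest terms and $z$ is degenerate, then $(a_k,b_k)=(a_0+ks,b_0+kr)$ for all $k\geq0$.

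The \emph{level} $k(\lambda)$ of a diagram is the number of zero factors in $(z)_\lambda$. Let $[z]_\lambda$ be the product of the remaining factors, let $\Y^k$ be the set of diagrams of level $k$, and let $\Y^k_n=\Y^k\cap\Y_n$. We consider only those $k$ for which $\Y^k\neq\varnothing$. The level $k$ is called \emph{finite} if the pair $(a_k,b_k)$ exists, and \emph{terminal} otherwise. Thus for nondegenerate $z$ the only level, $k=0$, is terminal. For degenerate $z$ and rational $\theta$ all levels are finite. For degenerate $z$ and irrational $\theta$ the level $0$ is finite and the level $1$ is terminal. Set
$$
h(\lambda)=\frac{|[z]_\lambda|^2}{(t)_{|\lambda|}H'(\lambda)},\qquad W(\lambda)=\dim\lambda\cdot h(\lambda),\qquad
\nu_{k,n}=\sum_{\lambda\in\Y^k_n}W(\lambda)\,\delta_{\omega_\lambda}.
$$

\begin{prop}\label{PropLevels}
a) If $\mu\in\Y^k_m$ and $n\geq m$, then
\begin{equation}\label{Q}
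Q^\mu_n(\lambda):=\frac{\dim(\mu,\lambda)h(\lambda)}{h(\mu)}=\frac{P^*_\mu(\lambda)}{n^{\dn m}}\,\frac{W(\lambda)}{h(\mu)}
\end{equation}
is a probability measure on $\Y^k_n$.

b) For fixed $k$ the total mass of $\nu_{k,n}$ is $O(n^{1/4})$.
\end{prop}
\begin{proof}
For nondegenerate $z$ this is Proposition \ref{PropCoherent}. Let $z$ be degenerate, hence real. To get a), apply that proposition to $z+i\varepsilon$, divide by $\varepsilon^{2k}$, and let $\varepsilon\to0$. For b), note that on $\Y^k_n$
$$
\MC^{(n)}_{z+i\varepsilon,\theta}(\lambda)\geq\varepsilon^{2k}\frac{(t)_n}{(t+\varepsilon^2/\theta)_n}W(\lambda),
$$
and take $\varepsilon^2=\theta/4$.
\end{proof}

\section{Main results}
Let $\nabla$ be the set of sequences $x_1\geq x_2\geq\ldots\geq0$ with sum $1$, equipped with the measure $\PD(t)$. By \emph{polynomials} on $\nabla$ we mean the restrictions of symmetric functions. They are dense in $L^2(\nabla,\PD(t))$.

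Consider functions $G(x_0;x)$ of a marked part $x_0$ and of the collection $x$ of the other parts. Put
\begin{equation}\label{Lax}
\begin{split}
(\LC G)(x_0;x)={}&\frac{\theta}{z}\sum_jx_j\,G(x_0+x_j;\,x\setminus x_j)
+z\int_0^{x_0}G(x_0-u;\,x\cup u)\,du\\
&+(1-\theta)\,x_0\,G(x_0;x).
\end{split}
\end{equation}
A function $F$ on $\nabla$ is regarded as a function of marked sequences by forgetting the mark. The \emph{split-merge operators} are
\begin{equation}\label{Ar}
(\AC_rF)(x)=\sum_ix_i\,(\LC^{r-1}F)(x_i;\,x\setminus x_i),\qquad r=1,2,\ldots
\end{equation}
Thus $\AC_1=1$, and $\AC_2$ is given by \eqref{A2}.

To describe the transform that diagonalizes them, write $P_\mu=\sum_\sigma g_{\mu\sigma}p_\sigma$ and set
\begin{equation}\label{Phi}
\Phi_\mu(x)=\sum_\sigma g_{\mu\sigma}z^{-\ell(\sigma)}
\sum_{\substack{j_1,\ldots,j_{\ell(\sigma)}\\ \text{distinct}}}\ \prod_{s=1}^{\ell(\sigma)}\frac{x_{j_s}^{\sigma_s}}{(\sigma_s-1)!}.
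\end{equation}
The inner sum is a positive multiple of a monomial symmetric function, so the $\Phi_\mu$ form a basis of $\Lambda$. Finally, let $Z_k\subseteq\Omega$ be the set of common zeros of the functions $P_\mu^\circ$ with $k(\mu)\geq k$. Then $\varnothing=Z_0\subseteq Z_1\subseteq\ldots$, and $Z_{k+1}=\Omega$ if $k$ is terminal.

\begin{thm}\label{TheoremMain}
a) As $n\to\infty$, the measures $\nu_{k,n}$ converge vaguely on $\Omega\setminus Z_k$ to a Radon measure $\nu_k$ concentrated on $Z_{k+1}\setminus Z_k$. Put $\nu_{z,\theta}=\sum_k\nu_k$. If $z$ is nondegenerate, then $\nu_{z,\theta}$ is the boundary $z$-measure.

b) There is a unique unitary operator
$$
U:L^2(\Omega,\nu_{z,\theta})\longrightarrow L^2(\nabla,\PD(t))
$$
such that $U\bigl(P_\mu^\circ\,\mathbf 1_{Z_{k+1}}\bigr)=[z]_\mu\Phi_\mu$ for all $k$ and all $\mu\in\Y^k$.

c) On polynomials, $\AC_r=Up_r^\circ U^{-1}$. Hence the operators $\AC_r$ extend to commuting bounded self-adjoint operators on $L^2(\nabla,\PD(t))$, and they generate a maximal abelian von Neumann algebra. Their joint spectral measure at the vector $1$ is the boundary $z$-measure $\nu_0$.
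\end{thm}

\begin{thm}\label{TheoremFaces}
a) Let $k$ be a finite level, and let $(a,b)=(a_k,b_k)$. Then $\nu_k$ is the measure on $\Omega(a,b)$ with density
\begin{equation}\label{density}
C_k\,\frac{\prod_{i<i'}(\alpha_i-\alpha_{i'})^{2\theta}\prod_{j<j'}(\beta_j-\beta_{j'})^{2/\theta}}{\prod_{i,j}(\alpha_i+\theta\beta_j)^2}
\prod_{i=1}^a\alpha_i^{\theta-1}\prod_{j=1}^b\beta_j^{1/\theta-1}
\end{equation}
with respect to the Lebesgue measure in any $a+b-1$ of the coordinates. Here
$$
C_k=\Gamma(t)\,[z]_{(b^a)}^2\prod_{i=1}^a\frac{\Gamma(\theta)}{\Gamma(i\theta)^2}\prod_{j=1}^b\frac{\Gamma(1/\theta)}{\Gamma(j/\theta)^2},
$$
and $(b^a)$ is the rectangle with $a$ rows and $b$ columns. Moreover,
\begin{equation}\label{Selberg}
\int_{\Omega(a,b)}P_\mu^\circ\,d\nu_k=\frac{[z]_\mu^2}{(t)_{|\mu|}H'(\mu)},\qquad\mu\in\Y^k .
\end{equation}

b) If $k$ is terminal, then $\nu_k(\Omega(a,b))=0$ for all $a,b$.
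\end{thm}

\begin{thm}\label{TheoremDisjoint}
We have $\nu_{\bar z,\theta}=\nu_{z,\theta}$. If $\tilde z\notin\{0,z,\bar z\}$, then $\nu_{z,\theta}$ and $\nu_{\tilde z,\theta}$ are mutually singular.
\end{thm}

\begin{rem}
1) Replace the three coefficients in \eqref{A2} by $\kappa$, $t\bar\kappa$, $v$, with arbitrary $\kappa\in\C\setminus\{0\}$, $t>0$ and $v\in\mathbb R$. The result is a positive multiple of $\AC_2$ for exactly one pair $(z,\theta)$, and $\theta$ is found from $(1-\theta)/\sqrt\theta=v/(|\kappa|\sqrt t)$. So the Jack parameter measures the strength of the potential $\sum x_i^2$.

2) The substitution $(z,\theta)\mapsto(-z/\theta,1/\theta)$ multiplies $\LC$ by $-1/\theta$. This accounts for the symmetry of the $z$-measures under transposition.

3) The Markov case $z=\theta$ is degenerate for every $\theta$. Here $\nu_0$ is the unit mass at $\Omega(1,0)$, which corresponds to the constants. For $\theta=r/s$ in lowest terms the other components live on the faces $\Omega(1+ks,kr)$, $k\geq1$. For example, if $z=\theta=1$ and $\mu=(1,1)$, then $\Phi_\mu=\frac12-\sum x_i^2$, and $P_\mu^\circ=(\alpha_1+\beta_1)(\alpha_2+\beta_1)$ on $\Omega(2,1)$. The unitarity of $U$ says that the variance of $\sum x_i^2$ under $\PD(1)$ equals $\int_{\Omega(2,1)}(\alpha_1-\alpha_2)^2d\alpha_1d\alpha_2$. Both are equal to $1/24$.
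\end{rem}

\section{Split-merge operators on integer partitions}\label{SectionFinite}
Let $\E_n$ denote expectation with respect to the Ewens measure $n!\,t^{\ell(\rho)}/((t)_n\zz_\rho)$ on $\Y_n$. To a function $F$ on $\Y_n$ assign the symmetric function
$$
\iota_nF=\sum_{\rho\in\Y_n}F(\rho)\,z^{\ell(\rho)}\frac{p_\rho}{\zz_\rho}.
$$
We omit the index $n$ when it is clear. From the definitions,
\begin{equation}\label{isometry}
\E_n(F\bar G)=\frac{n!}{(t)_n}\langle\iota F,\iota G\rangle,
\end{equation}
\begin{equation}\label{rules}
m\frac{\partial}{\partial p_m}\iota F=\iota\bigl(\rho\mapsto zF(\rho\cup m)\bigr),\qquad
p_m\,\iota F=\iota\Bigl(\rho\mapsto\frac1z\sum_{j:\,\rho_j=m}\rho_jF(\rho\setminus\rho_j)\Bigr).
\end{equation}

Let $\widehat\LC$ and $\widehat\AC_r$ be the operators \eqref{Lax} and \eqref{Ar} on integer partitions, with $\int_0^{x_0}du$ replaced by $\sum_{u=1}^{x_0-1}$.

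\begin{prop}\label{PropNS}
For every $r\geq1$ there is $E_r\in\Lambda^*$ with top term $p_r$ such that $\iota\widehat\AC_r\iota^{-1}P_\lambda=E_r(\lambda)P_\lambda$ for all $\lambda$.
\end{prop}
\begin{proof}
Put $p_0=0$ and $p_{-m}=\theta^{-1}m\,\partial/\partial p_m$ for $m\geq1$. Nazarov and Sklyanin \cite[Theorem 2]{NS} consider the matrix $L_{ij}=j(\theta^{-1}-1)\delta_{ij}+p_{j-i}$, $i,j\geq1$, and the operators
$$
I^{(r)}=\sum_{i,j\geq1}p_i\,(L^{r-1})_{ij}\,p_{-j}.
$$
Their theorem states that $\theta^rI^{(r)}P_\lambda=E_r(\lambda)P_\lambda$, where
\begin{equation}\label{eigen}
1-\theta\sum_{r\geq1}\frac{E_r(\lambda)}{w^{r+1}}
=\prod_{i\geq1}\frac{(w-\lambda_i+\theta i-\theta)(w+\theta i)}{(w-\lambda_i+\theta i)(w+\theta i-\theta)} .
\end{equation}
In the logarithm of the right-hand side the coefficient of $w^{-r-1}$ is $-\theta\pi_r$ plus a linear combination of $\pi_1,\ldots,\pi_{r-1}$. After exponentiation, products of two or more coefficients contribute to $w^{-r-1}$ terms of degree less than $r$. So $E_r\in\Lambda^*$ has top term $p_r$.

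It remains to check that $\theta^rI^{(r)}\iota=\iota\widehat\AC_r$. To a function $G$ of marked partitions of $n$ assign the column $\Psi(G)$ with entries $\Psi(G)_i=\theta^{-1}z\,\iota_{n-i}G(i;\cdot)$. By \eqref{rules} the column with entries $p_{-i}\,\iota F$ is $\Psi(F)$. The terms $j>i$, $j<i$ and $j=i$ of $\theta\sum_jL_{ij}\Psi(G)_j$ give the three terms of \eqref{Lax}, so that $\theta L\Psi(G)=\Psi(\widehat\LC G)$. Finally, $\theta\sum_ip_i\Psi(G)_i$ is the image under $\iota$ of $\sum_j\rho_jG(\rho_j;\rho\setminus\rho_j)$.
\end{proof}

For $\mu\in\Y_m$ let $F_\mu=\iota_m^{-1}P_\mu$, that is, $F_\mu(\sigma)=\zz_\sigma g_{\mu\sigma}z^{-\ell(\sigma)}$. Given $\rho\in\Y_n$, divide an $n$-element set into blocks of sizes $\rho_j$. Each $m$-element subset $S$ inherits a partition $\rho|_S\in\Y_m$. Put
\begin{equation}\label{PhiStar}
\Phi^*_\mu(\rho)=\sum_{|S|=m}F_\mu(\rho|_S)
=\sum_\sigma g_{\mu\sigma}z^{-\ell(\sigma)}\sum_{\substack{j_1,\ldots,j_{\ell(\sigma)}\\ \text{distinct}}}\ \prod_s\sigma_s\binom{\rho_{j_s}}{\sigma_s}.
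\end{equation}
This is an ordinary, inhomogeneous, symmetric function of $\rho_1,\rho_2,\ldots$, and its top term is $\Phi_\mu$.

\begin{prop}\label{PropSampling}
We have
$$
\iota_n\Phi^*_\mu=\sum_{\lambda\in\Y_n,\ \lambda\supseteq\mu}P^*_\mu(\lambda)\prod_{\square\in\lambda/\mu}(z+c(\square))\;\frac{P_\lambda}{H(\lambda)} .
$$
\end{prop}
\begin{proof}
Both sides vanish for $n<m$, so let $n\geq m$. Put $(DF)(\rho)=\sum_j\rho_jF(\rho^{(j)})$, where $\rho^{(j)}$ is $\rho$ with its $j$th part decreased by one. Then $\Phi^*_\mu=D^{n-m}F_\mu/(n-m)!$ on $\Y_n$. By \eqref{rules}, $\iota D=B\iota$, where
$$
B=zp_1+\sum_{j\geq1}jp_{j+1}\frac{\partial}{\partial p_j}.
$$
The definition of $I^{(2)}$ gives $[\theta^2I^{(2)},p_1]=2B+(1-\theta-2z)p_1$. Equations \eqref{eigen} and \eqref{pi} give $E_2=\pi_2+\theta\pi_1=\sum_\square(2c(\square)+1-\theta)$. Therefore
\begin{equation}\label{B}
BP_\mu=\sum_{\lambda=\mu\cup\square}(z+c(\square))\dim(\mu,\lambda)P_\lambda .
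\end{equation}
Iterate this formula, and use $\dim(\mu,\lambda)/(n-m)!=P^*_\mu(\lambda)/H(\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{TheoremMain}}\label{SectionProofMain}
Let $J_k\subseteq\Lambda$ be the span of the $P_\mu$ with $k(\mu)\geq k$, and let $J^*_k\subseteq\Lambda^*$ be the span of the corresponding $P^*_\mu$. The matrix $P^*_\mu(\lambda)$ is triangular with respect to inclusion and has nonzero diagonal, and the level is monotone under inclusion. So $J_k^*$ consists exactly of the elements of $\Lambda^*$ that vanish at all diagrams of level less than $k$. Hence $J_k^*$ is an ideal. Passing to top terms we see that $J_k$ is an ideal too.

Define linear maps $U_k:J_k\to\Lambda$ and $U^*_k:J^*_k\to\Lambda$ by
$$
U_kP_\mu=[z]_\mu\Phi_\mu,\qquad U^*_kP^*_\mu=[z]_\mu\Phi^*_\mu\qquad\text{if }k(\mu)=k,
$$
and by zero if $k(\mu)>k$. If $\varphi\in J^*_k$ has degree $d$ and top term $f$, then $U_k^*\varphi$ equals $U_kf$ plus terms of degree less than $d$.

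Let $\mu\in\Y^k$ and $\lambda\supseteq\mu$. The product $[z]_\mu\prod_{\square\in\lambda/\mu}(z+c(\square))$ is $[z]_\lambda$ if $\lambda\in\Y^k$, and zero otherwise. Proposition \ref{PropSampling} therefore gives
\begin{equation}\label{key}
\iota_n(U^*_k\varphi)=\sum_{\lambda\in\Y^k_n}\varphi(\lambda)\,[z]_\lambda\frac{P_\lambda}{H(\lambda)},\qquad\varphi\in J^*_k .
\end{equation}

\begin{lem}\label{LemmaIntertwine}
For $f\in J_k$ we have $\AC_rU_kf=U_k(p_rf)$.
\end{lem}
\begin{proof}
Both $\LC$ and $\widehat\LC$ act on the graded algebra $\Lambda[x_0]$. The first is homogeneous of degree one. The second has the same top part, because the top term of a sum of a polynomial is its integral. Hence $\widehat\AC_r$ acts on $\Lambda$, raises the degree by at most $r$, and has top part $\AC_r$.

We may assume that $f$ is the top term of some $\varphi\in J_k^*$. By \eqref{key} and Proposition \ref{PropNS}, the symmetric functions $\widehat\AC_rU^*_k\varphi$ and $U^*_k(E_r\varphi)$ agree at all partitions. So they are equal, and we compare their terms of degree $\deg f+r$.
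\end{proof}

\begin{lem}\label{LemmaParseval}
For $f\in J_k$ and $g\in J_l$,
$$
\int_\nabla U_kf\;\overline{U_lg}\;d\PD(t)=\delta_{kl}\lim_{n\to\infty}\int_\Omega f^\circ\,\overline{g^\circ}\,d\nu_{k,n}.
$$
\end{lem}
\begin{proof}
We may assume that $f$ and $g$ are the top terms of $\varphi\in J^*_k$ and $\psi\in J^*_l$. By \eqref{isometry} and \eqref{key},
\begin{equation}\label{finiteParseval}
\E_n\bigl(U_k^*\varphi\;\overline{U^*_l\psi}\bigr)=\delta_{kl}\sum_{\lambda\in\Y^k_n}\varphi(\lambda)\overline{\psi(\lambda)}\,W(\lambda).
\end{equation}
Divide by $n^{\deg f+\deg g}$. Under the Ewens measure $\rho/n$ converges in law to $\PD(t)$, see \cite{Ki}, so the left-hand side converges to the integral over $\nabla$. By Propositions \ref{PropThoma} and \ref{PropLevels}, b), the right-hand side is $\delta_{kl}\int f^\circ\overline{g^\circ}d\nu_{k,n}+O(n^{-1/4})$.
\end{proof}

We now prove the theorem. Let $k(\mu)\geq k$. Apply Lemma \ref{LemmaParseval} to $gP_\mu$ and $P_\mu$, with arbitrary $g\in\Lambda$. Since $\Lambda^\circ$ is dense in $C(\Omega)$, the measures $(P_\mu^\circ)^2\nu_{k,n}$ converge weakly. The open sets $\{P^\circ_\mu>0\}$ cover $\Omega\setminus Z_k$, so on this set $\nu_{k,n}$ converges vaguely to a Radon measure $\nu_k$. For $k=0$ this is the boundary $z$-measure.

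Next we check that nothing is lost near $Z_k$. By Propositions \ref{PropThoma} and \ref{PropLevels},
\begin{equation}\label{firstmoment}
\lim_{n\to\infty}\int P^\circ_\mu\,d\nu_{k,n}=
\begin{cases}h(\mu),&k(\mu)=k,\\0,&k(\mu)>k.\end{cases}
\end{equation}
Any $f\in J_k$ satisfies $|f^\circ|\leq CS$, where $S$ is a finite sum of functions $P^\circ_\mu$ with $k(\mu)\geq k$. Therefore
$$
\int_{\{S\leq\delta\}}|f^\circ|^2d\nu_{k,n}\leq C^2\delta\int S\,d\nu_{k,n}\leq C'\delta
$$
uniformly in $n$. The set $\{S\geq\delta\}$ is a compact subset of $\Omega\setminus Z_k$. Lemma \ref{LemmaParseval} now gives
\begin{equation}\label{Parseval}
\int_\nabla|U_kf|^2\,d\PD(t)=\int|f^\circ|^2d\nu_k,\qquad f\in J_k .
\end{equation}
Taking $f=P_\mu$ with $k(\mu)>k$ we see that $\nu_k$ is concentrated on $Z_{k+1}$. This proves a). It also shows that $L^2(\nu_{z,\theta})=\bigoplus_kL^2(\nu_k)$.

The space $J_k^\circ$ is dense in $L^2(\nu_k)$. Indeed, let $F$ be orthogonal to it, and let $k(\mu)\geq k$. Since $J_k$ is an ideal, the finite measure $\bar FP^\circ_\mu\nu_k$ annihilates $\Lambda^\circ$, and so it is zero. Hence $F=0$ almost everywhere on $\Omega\setminus Z_k$.

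By \eqref{Parseval} the map $f^\circ\mapsto U_kf$ extends to an isometry of $L^2(\nu_k)$ into $L^2(\nabla,\PD(t))$. The ranges of these isometries are mutually orthogonal by Lemma \ref{LemmaParseval}. Their sum contains every $\Phi_\mu$, since $[z]_\mu\neq0$, and hence every polynomial. This proves b).

Lemma \ref{LemmaIntertwine} gives $\AC_r=Up_r^\circ U^{-1}$ on polynomials. The functions $p_r^\circ$ are real, bounded and separate points, so they generate $L^\infty(\nu_{z,\theta})$. Finally, $U^{-1}1=\mathbf 1_{Z_1}$, which is the case $\mu=\varnothing$ of b). This proves c).\qed

\section{Proofs of Theorems \ref{TheoremFaces} and \ref{TheoremDisjoint}}
\subsection{Diagrams in a hook}
We say that a nonempty diagram $\lambda$ has \emph{type} $(a,b)$ if it contains the rectangle $(b^a)$ but not the box $(a+1,b+1)$. A diagram can have several types. If $\lambda$ does not contain $(A+1,B+1)$, then it has a type with $a\leq A$ and $b\leq B$. To see this, follow a monotone lattice path from $(0,0)$ to $(A,B)$, and stop at the first point for which $(a+1,b+1)\notin\lambda$.

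A diagram of type $(a,b)$ is described by the two partitions
$$
x_i=\lambda_i-b\quad(i\leq a),\qquad y_j=\lambda'_j-a\quad(j\leq b).
$$
The boxes outside the rectangle contribute to $(z)_\lambda$ the factor
\begin{equation}\label{contents}
\prod_{i=1}^a\bigl(z+b-\theta(i-1)\bigr)_{x_i}\prod_{j=1}^b(-\theta)^{y_j}\Bigl(a-\frac{z+j-1}{\theta}\Bigr)_{y_j}.
\end{equation}
The boxes to the right of the rectangle contribute to $1/(H(\lambda)H'(\lambda))$ the factor
\begin{equation}\label{hooks}
\prod_{i<i'}\frac{\Gamma(d_{ii'}+1)\Gamma(d_{ii'}+\theta)}{\Gamma(d_{ii'})\Gamma(d_{ii'}+1-\theta)}
\prod_{i=1}^a\frac{\Gamma(\theta)}{\Gamma(x_i+\theta(a-i)+1)\,\Gamma(x_i+\theta(a-i)+\theta)},
\end{equation}
where $d_{ii'}=x_i-x_{i'}+\theta(i'-i)$. This is the usual formula for $1/(H(x)H'(x))$, obtained by grouping the boxes of each row according to their leg length. The boxes below the rectangle contribute $\theta^{-2|y|}$ times \eqref{hooks} with $(x,a,\theta)$ replaced by $(y,b,1/\theta)$. Both hook lengths of a box $(i,j)$ of the rectangle are $x_i+\theta y_j$ plus a positive constant.

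\begin{lem}\label{LemmaHook}
Let $\mu\in\Y^k$. If $k$ is finite, assume that $a\leq a_k$ and $b\leq b_k$. If $k$ is terminal, let $a,b$ be arbitrary.

a) Unless $k$ is finite and $(a,b)=(a_k,b_k)$, the $Q^\mu_n$-measure of the diagrams of type $(a,b)$ tends to $0$ as $n\to\infty$.

b) If $(a,b)=(a_k,b_k)$, the $Q^\mu_n$-measure of the diagrams of type $(a,b)$ with $\min_{i,j}(x_i+1,y_j+1)\leq\delta n$ tends to $0$ as $\delta\to0$, uniformly in $n$.
\end{lem}
\begin{proof}
Put $X_i=x_i+1$, $Y_j=y_j+1$, $d=a+b$ and $u=\operatorname{Re}z+b-\theta a$. The product of the nonzero factors of $(w)_x$ has modulus $O(x!\,(x+1)^{\operatorname{Re}w-1})$. So \eqref{contents}, \eqref{hooks} and Stirling's formula give
\begin{equation}\label{upper}
W(\lambda)\leq Cn^{1-t}\prod_iX_i^{2\theta(a-i)+2u+\theta-1}\prod_jY_j^{(2(b-j)-2u+1)/\theta-1}\prod_{i,j}\max(X_i,Y_j)^{-2}.
\end{equation}

Group the diagrams of type $(a,b)$ in $\Y_n$ into cells by rounding every $X_i$ and $Y_j$ down to a power of $2$. For a given cell merge the two nonincreasing lists of rounded values into one list $N_1\geq\ldots\geq N_d$, and put $N_{d+1}=1$. Suppose that the first $l$ entries comprise $i_l$ of the $X$'s and $j_l$ of the $Y$'s. Set
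$$
\Delta(i,j)=\frac{|z+j-\theta i|^2}{\theta},\qquad\Delta_l=\Delta(i_l,j_l),\qquad\Delta_0=t .
$$
Let $(i,j)=(i_l,j_l)$. If $N_l$ comes from $X_i$, then its exponent in \eqref{upper}, increased by one, is
$$
2\theta(a-i)+2u+\theta-2(b-j)=\Delta(i-1,j)-\Delta(i,j).
$$
If $N_l$ comes from $Y_j$, the same quantity is
$$
\frac{2(b-j)-2u+1}{\theta}-2(a-i)=\Delta(i,j-1)-\Delta(i,j).
$$
In both cases it equals $\Delta_{l-1}-\Delta_l$. Since $|\lambda|=n$, the number $N_1$ is comparable to $n$, and the cell contains at most $N_2\cdots N_d$ diagrams. Hence
\begin{equation}\label{cell}
\sum_{\lambda\in\text{cell}}W(\lambda)\leq Cn^{-\Delta_0}\prod_{l=1}^dN_l^{\Delta_{l-1}-\Delta_l}\leq C'\prod_{l=1}^d\Bigl(\frac{N_{l+1}}{N_l}\Bigr)^{\Delta_l}.
\end{equation}

All $\Delta_l$ are nonnegative. Suppose that $\Delta_l=0$ and that $(i_l,j_l)$ is not $(a_k,b_k)$. Then $(i_l,j_l)=(a_{k'},b_{k'})$ with $k'<k$, so $\mu$ contains the box $(i_l+1,j_l+1)$. Delete from $\lambda$ all boxes $(i,j)$ with $i>i_l$ and $j>j_l$. There are $O(N_{l+1})$ of them, and $P^*_\mu$ vanishes at the remaining diagram. By \eqref{pi}, deleting one box changes $P^*_\mu$ by $O(n^{m-1})$, where $m=|\mu|$. Thus
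$$
n^{-m}P^*_\mu(\lambda)\leq C\frac{N_{l+1}}{n}\leq C'\frac{N_{l+1}}{N_l}.
$$
Take the geometric mean of these bounds over all such $l$. If there are none, use that $n^{-m}P^*_\mu$ is bounded. Together with \eqref{Q} and \eqref{cell} this shows that, for some $\eta>0$, the $Q^\mu_n$-measure of a cell is at most $Cn^{-\eta}$ in case a), and at most $C(N_d/n)^\eta$ in case b).

There are $O(\log^dn)$ cells, which gives a). For each $s\geq0$ there are $O((s+1)^d)$ cells with $N_d$ comparable to $2^{-s}n$, which gives b).
\end{proof}

\subsection{Proof of Theorem \ref{TheoremFaces}}
a) Let $w$ denote the function \eqref{density}, and let $d=a+b$. Since $z=\theta a-b$, the Pochhammer symbols in \eqref{contents} are $(\theta(a-i+1))_{x_i}$ and $((b-j+1)/\theta)_{y_j}$. Consider the diagrams of type $(a,b)$ with all $x_i,y_j\geq\delta n$. For large $n$ they have level $k$. On them $n^{d-1}W(\lambda)$ is bounded, by \eqref{upper}. Stirling's formula and $n!/(t)_n\sim\Gamma(t)n^{1-t}$ give
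$$
W(\lambda)=n^{1-d}\,w(x/n,y/n)\,(1+o(1)),
$$
uniformly where the coordinates of $x/n$, and those of $y/n$, stay apart. Here we used that $w$ is homogeneous of degree $t-d$.

Fix $\mu\in\Y^k$. By Lemma \ref{LemmaHook} the remaining diagrams carry a part of $Q^\mu_n$ that vanishes when $n\to\infty$ and then $\delta\to0$. By convergence of Riemann sums,
\begin{equation}\label{Qlimit}
\sum_\lambda Q^\mu_n(\lambda)\delta_{\omega_\lambda}\longrightarrow\frac{P^\circ_\mu(\omega)\,w(\omega)}{h(\mu)}\,d\omega\qquad\text{weakly},
\end{equation}
where $d\omega$ is the Lebesgue measure on $\Omega(a,b)$. On the other hand, the left-hand side differs from $P^\circ_\mu\nu_{k,n}/h(\mu)$ by $O(n^{-1/4})$ in total variation. Hence $\nu_k=w\,d\omega$ on $\{P^\circ_\mu>0\}$. These sets, for $\mu\in\Y^k$, cover $Z_{k+1}\setminus Z_k$.

The limit in \eqref{Qlimit} has mass one. So $P^\circ_\mu$ is a nonzero polynomial on $\Omega(a,b)$, and its zero set has Lebesgue measure zero. Therefore $\nu_k=w\,d\omega$, and \eqref{Selberg} follows.

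b) By \eqref{firstmoment} and vague convergence,
\begin{equation}\label{Fatou}
\int P^\circ_\lambda\,d\nu_k\leq h(\lambda),\qquad\lambda\in\Y^k .
\end{equation}
Let $\mu\in\Y^k$. Since $k$ is terminal, all $\lambda\supseteq\mu$ lie in $\Y^k$. We have $P^\circ_\mu=\sum_{\lambda\in\Y_n}\dim(\mu,\lambda)P^\circ_\lambda$, and on $\Omega(a,b)$ only the diagrams not containing $(a+1,b+1)$ contribute. So
\begin{equation}\label{escape}
\int_{\Omega(a,b)}P^\circ_\mu\,d\nu_k\leq h(\mu)\,Q^\mu_n\{\lambda:(a+1,b+1)\notin\lambda\}\longrightarrow0
\end{equation}
by Lemma \ref{LemmaHook}, a). As $\mu$ is arbitrary, $\nu_k(\Omega(a,b))=0$.\qed

\subsection{Proof of Theorem \ref{TheoremDisjoint}}
The first claim is clear from the definition of $W$. We mark by a tilde the objects related to $\tilde z$, and show that $\nu_k$ and $\tilde\nu_l$ are singular for all $k,l$. If both levels are finite, the two measures have densities on different faces, because $(a,b)$ determines $z$. If exactly one is finite, we use Theorem \ref{TheoremFaces}, b).

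Let both levels be terminal, and suppose that a nonzero finite measure $\tau$ is dominated by both $\nu_k$ and $\tilde\nu_l$. Put $s(\lambda)=\int P^\circ_\lambda d\tau$. The measure $\tau$ lives outside $Z_k\cup\tilde Z_l$, and $J_k\tilde J_l\subseteq J_k\cap\tilde J_l$. So there is $\mu\in\Y^k\cap\tilde\Y^l$ with $s(\mu)>0$. By \eqref{Fatou}, $s\leq h$ and $s\leq\tilde h$ on all diagrams containing $\mu$.

Consider the Markov chain $\lambda^{(n)}\in\Y_n$ that starts at $\mu$ and moves from $\lambda$ to $\lambda\cup\square$ with probability $\dim(\lambda,\lambda\cup\square)s(\lambda\cup\square)/s(\lambda)$. By Proposition \ref{PropLevels}, a), the values of $h/s$ and of $\tilde h/s$ along the chain are supermartingales, and they are at least $1$. Hence $R_n=\tilde h(\lambda^{(n)})/h(\lambda^{(n)})$ has almost surely a finite positive limit. Consequently
\begin{equation}\label{ratio}
\frac{R_{n+1}}{R_n}=\frac{|\tilde z+c_n|^2}{|z+c_n|^2}\cdot\frac{t+n}{\tilde t+n}\longrightarrow1,
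\end{equation}
where $c_n$ is the content of the box added to $\lambda^{(n)}$.

The law of $\lambda^{(n)}$ is at most $Q^\mu_n\,h(\mu)/s(\mu)$. By the limit in \eqref{escape}, almost surely every box is eventually added. Since $\tilde z\notin\{z,\bar z\}$, the affine function $|\tilde z+c|^2-|z+c|^2$ of the real variable $c$ is not identically zero. Choose a closed interval of length one on which it does not vanish. Every sufficiently low row has a box with content in this interval. So $c_n$ lies in it infinitely often, which contradicts \eqref{ratio}.\qed

\section{The generalized regular representations of $(S(2\infty),H(\infty))$}\label{SectionGroup}
We recall the construction of \cite{S3}. Let $X(n)$ be the set of perfect matchings of $\{\pm1,\ldots,\pm n\}$. The group $S(2n)$ acts on it, and $H(n)$ is the stabilizer of the matching with pairs $\{-i,i\}$. The union of this matching with $\xi\in X(n)$ consists of cycles, whose half-lengths form a partition $\rho(\xi)\in\Y_n$. The coset type of $g\in S(2n)$ is the partition attached to the image of the distinguished matching under $g$.

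Deleting $\pm(n+1)$ from their cycle gives an $S(2n)$-equivariant map $X(n+1)\to X(n)$. Let $X$ be the projective limit, with points $\xi=(\xi_n)$. Fix $\zeta\in\C\setminus\{0\}$. The probability measures on $X(n)$ proportional to $|\zeta|^{2\ell(\rho(\xi_n))}$ are consistent, and define a Hilbert space $\HC=L^2(X)$. The generalized regular representation of $S(2\infty)=\bigcup_nS(2n)$ acts in $\HC$ by
$$
(T_\zeta(g)F)(\xi)=\zeta^{\,\ell(\rho(\xi_ng))-\ell(\rho(\xi_n))}F(\xi g),\qquad g\in S(2n).
$$
In this section
$$
\theta=1/2,\qquad z=\zeta/2,\qquad t=|\zeta|^2/2 .
$$
The irreducible spherical representations $T^\omega$ of $(S(2\infty),H(\infty))$ are labelled by the points $\omega\in\Omega$. The spherical function of $T^\omega$ takes the value $p_\sigma^\circ(\omega)$ at elements of coset type $\sigma$, see \cite{Ol,Ok,KOO}.

\begin{thm}\label{TheoremGroup}
a) For every $\zeta\neq0$ the representation $T_\zeta$ is multiplicity free, and
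$$
T_\zeta\simeq\int^\oplus_\Omega T^\omega\,\nu_{\zeta/2,\,1/2}(d\omega).
$$

b) If $\zeta\notin\Z$, the spectral measure is the boundary $z$-measure. If $\zeta\in\Z$, then
$$
T_\zeta\simeq\bigoplus_{\substack{a,b\geq0\\ a-2b=\zeta}}\ \int^\oplus_{\Omega(a,b)}T^\omega\,d\omega,
$$
where $d\omega$ is the Lebesgue measure.

c) We have $T_\zeta\simeq T_{\bar\zeta}$. If $\tilde\zeta\notin\{0,\zeta,\bar\zeta\}$, then $T_\zeta$ and $T_{\tilde\zeta}$ are disjoint.
\end{thm}
\begin{proof}
\emph{Step 1. The finite groups.} Let $\HC_n\subset\HC$ consist of the functions of $\xi_n$. Multiplication by $\zeta^{\ell(\rho(\xi_n))}$ identifies it, up to normalization, with the permutation representation $\ell^2(X(n))$. By \cite[VII.2]{M}, $\HC_n=\bigoplus_{\lambda\in\Y_n}\HC(\lambda)$, where $\HC(\lambda)$ is the irreducible $S(2n)$-module with diagram $2\lambda$. Each summand has a one-dimensional space of $H(n)$-invariant vectors. Its spherical function $\chi^\lambda$ takes the value $\langle p_\rho,P_\lambda\rangle/\langle p_1^n,P_\lambda\rangle$ at coset type $\rho$, so that $\sum_\rho2^{-\ell(\rho)}\chi^\lambda(\rho)p_\rho/\zz_\rho$ is proportional to $P_\lambda$.

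The $H(n)$-invariant vectors of $\HC_n$ are the functions of $\rho(\xi_n)$. Since $z=\zeta/2$, such a function $F$ lies in $\HC(\lambda)$ exactly when $\iota_nF$ is proportional to $P_\lambda$. There are $2^{n-\ell(\rho)}n!/\zz_\rho$ matchings with $\rho(\xi_n)=\rho$, so $\rho(\xi_n)$ has the Ewens law with parameter $t$. By \eqref{isometry},
$$
e_\lambda=\sqrt{\frac{(t)_n}{n!}}\;\frac{\iota_n^{-1}P_\lambda}{\|P_\lambda\|}
$$
is a unit invariant vector of $\HC(\lambda)$.

The formula for $\chi^\lambda$ can be written as $p_\rho=\sum_\lambda\chi^\lambda(\rho)\dim\lambda\cdot P_\lambda$. Multiplying by a power of $p_1$ we get, for $g\in S(2m)$ and $\lambda\in\Y_n$,
\begin{equation}\label{branching}
\chi^\lambda(g)=\sum_{\mu\in\Y_m}\frac{\dim\mu\,\dim(\mu,\lambda)}{\dim\lambda}\chi^\mu(g)=\frac{\varphi_g(\lambda)}{n^{\dn m}} .
\end{equation}
Here $\varphi_g=\sum_\mu\chi^\mu(g)\dim\mu\cdot P^*_\mu$ has top term $p_\sigma$, where $\sigma\in\Y_m$ is the coset type of $g$.

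\emph{Step 2. The invariant vectors.} Let $\Pi_n$ be the average over $H(n)$, and let $\Pi=\lim\Pi_n$ be the projection onto the $H(\infty)$-invariant vectors. On functions of $\rho(\xi_n)$ the operator $\Pi_{n+1}$ acts as $D/(n+1)$, with $D$ from the proof of Proposition \ref{PropSampling}. Hence
\begin{equation}\label{average}
\Pi_ne_\mu=\const\cdot\frac{\Phi^*_\mu(\rho(\xi_n))}{n^{\dn m}},\qquad\mu\in\Y_m,
\end{equation}
with a nonzero constant independent of $n$. The cycles define an exchangeable partition of $\{1,2,\ldots\}$. By Kingman's theorem \cite{Ki}, $\rho(\xi_n)/n$ converges almost surely to a point $x\in\nabla$ with law $\PD(t)$. So $\Pi e_\mu=\const\cdot\Phi_\mu(x)$. The vectors $\Pi e_\mu$ span a dense subspace of $\Pi\HC$, and therefore $\Pi\HC=L^2(\nabla,\PD(t))$.

Let $\varphi\in J^*_k$, and regard $U^*_k\varphi$ as a vector of $\HC_n$. The operator $\Pi_nT_\zeta(g)$ multiplies $e_\lambda$ by $\chi^\lambda(g)$. By \eqref{key} and \eqref{branching} it maps $U^*_k\varphi$ to $U^*_k(\varphi_g\varphi)/n^{\dn m}$. Dividing by $n^{\deg\varphi}$ and letting $n\to\infty$, we obtain
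\begin{equation}\label{Hecke}
\Pi\,T_\zeta(g)\big|_{\Pi\HC}=Up^\circ_\sigma U^{-1}=\AC_{\sigma_1}\AC_{\sigma_2}\cdots .
\end{equation}

\emph{Step 3. The invariant vectors generate $\HC$.} Let $R$ be the projection onto the orthogonal complement of the subrepresentation generated by $\Pi\HC$. Its compression to $\HC_n$ commutes with $S(2n)$, and so acts on $\HC(\lambda)$ as a scalar $r(\lambda)\in[0,1]$. We must show that $r=0$.

Let $\mu\in\Y^k_m$ and $\lambda\in\Y_{m+1}$. The $S(2m)$-module with diagram $2\mu$ occurs in $\HC(\lambda)$ only if $\lambda=\mu\cup\square$, and then it occurs once. Let $v$ be a unit $H(m)$-invariant vector of this copy. The projection of $e_\mu$ to $\HC(\lambda)$ is a multiple $\gamma v$, and $\langle e_\mu,e_\lambda\rangle=\gamma\langle v,e_\lambda\rangle$. By \eqref{branching} and by \eqref{B}, respectively,
$$
|\langle v,e_\lambda\rangle|^2=\frac{\dim\mu\,\dim(\mu,\lambda)}{\dim\lambda},\qquad
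|\langle e_\mu,e_\lambda\rangle|^2=\frac{|z+c(\square)|^2\dim(\mu,\lambda)^2\,\|P_\lambda\|^2}{(m+1)(t+m)\,\|P_\mu\|^2}.
$$
It follows that
$$
|\gamma|^2=\dim(\mu,\lambda)\,\frac{|z+c(\square)|^2H'(\mu)}{(t+m)H'(\lambda)} .
$$
This is $Q^\mu_{m+1}(\lambda)$ if $\lambda\in\Y^k$, and zero otherwise. Thus $r(\mu)=\langle Re_\mu,e_\mu\rangle=\sum_\lambda Q^\mu_{m+1}(\lambda)r(\lambda)$, and by iteration
\begin{equation}\label{harmonic}
r(\mu)=\sum_{\lambda\in\Y^k_n}Q^\mu_n(\lambda)\,r(\lambda),\qquad n\geq m .
\end{equation}
On the other hand, $R\,\Pi_ne_\mu\to R\,\Pi e_\mu=0$. In view of \eqref{average}, \eqref{key} and \eqref{Q}, this means that
$$
\sum_{\lambda\in\Y^k_n}Q^\mu_n(\lambda)\,r(\lambda)\,\frac{P^*_\mu(\lambda)}{n^{\dn m}}\longrightarrow0 .
$$
Comparing with \eqref{harmonic} we get, for every $\delta>0$,
$$
r(\mu)\leq\limsup_{n\to\infty}Q^\mu_n\bigl\{\lambda:P^*_\mu(\lambda)\leq\delta\,n^{\dn m}\bigr\}.
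$$
If $z$ is nondegenerate, then $W$ is a probability measure on $\Y_n$, and the right-hand side is at most $\delta/h(\mu)$. If $z$ is degenerate, then all levels are finite, because $\theta$ is rational. In this case the right-hand side tends to $0$ with $\delta$, since the limit in \eqref{Qlimit} gives no mass to $\{P^\circ_\mu=0\}$. Hence $r(\mu)=0$.

\emph{Step 4. Conclusion.} A unitary representation generated by a subspace is determined up to equivalence by its compression to that subspace. The direct integral in a) is generated by its subspace $L^2(\nu_{z,1/2})$ of spherical vectors, and the compression of $g$ to it is multiplication by $p_\sigma^\circ$. So \eqref{Hecke} and Step 3 give the equivalence in a).

By Step 3, an intertwining operator is determined by its restriction to the invariant vectors, and by \eqref{Hecke} this restriction intertwines the multiplications by all $p_r^\circ$. Hence the commutant of $T_\zeta$ embeds into $L^\infty(\nu_{z,1/2})$, and so it is abelian. For the same reason c) follows from Theorem \ref{TheoremDisjoint}. Finally, $z=\theta a-b$ means $\zeta=a-2b$, so b) follows from Theorems \ref{TheoremMain} and \ref{TheoremFaces}.
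\end{proof}

\end{document}
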